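\documentclass[a4paper,11pt]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\DeclareMathOperator{\conv}{conv}

\title{Some higher dimensional Erd\H{o}s--Szekeres bounds by hand}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $g^{(d)}(k)$ and $h^{(d)}(k)$ be the least numbers of points in general
position in $\mathbb{R}^d$ that force a $k$-gon and a $k$-hole, respectively.
With a SAT solver, Scheucher proved $g^{(3)}(7)=13$, $h^{(3)}(7)\le 14$,
$g^{(4)}(8)\le h^{(4)}(8)\le 13$, and $g^{(5)}(9)\le h^{(5)}(9)\le 13$.
We give short computer-free proofs for a part of this theorem.
We prove $h^{(5)}(9)\le 13$ by a counting argument on six linear orders, which
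replaces a certificate of 117~GB, and we prove $g^{(3)}(7)\ge 13$ with a
symmetric configuration that can be checked by hand. In dimension~4 we show that
13 points contain an 8-gon if their convex hull is not a simplex, and we deduce
$g^{(4)}(8)\le 16$. We do not obtain the whole theorem: Scheucher's upper bounds
in dimensions 3 and~4 still rest on his computations.
\end{abstract}

\section{Introduction}

A finite set $S\subset\mathbb{R}^d$ is \emph{in general position} if every
hyperplane contains at most $d$ of its points. A \emph{vertex} of $S$ is a
vertex of $\conv(S)$, and a \emph{$k$-gon} is a set of $k$ points all of which
are vertices of it. The subject begins with the following theorem.

\begin{theorem}[Erd\H{o}s and Szekeres \cite{ES35}]
For $d\ge2$ and every $k$, all sufficiently large sets in general position in
$\mathbb{R}^d$ contain a $k$-gon.
\end{theorem}

We write $g^{(d)}(k)$ for the least size that suffices. In the plane, the lower
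bound $2^{k-2}+1$ from \cite{ES60} is conjectured to be exact, and Suk
\cite{Suk} proved $g^{(2)}(k)=2^{k+o(k)}$; see \cite{HSS} for a recent
refinement. The value $g^{(2)}(5)=9$ has a short proof \cite{Bonnice}, whereas
Szekeres and Peters \cite{SP} needed a computer for $g^{(2)}(6)=17$.

\subsection{\texorpdfstring{Planar $k$-holes}{Planar k-holes}}

A $k$-gon $G\subseteq S$ is a \emph{$k$-hole} of $S$ if $S\cap\conv(G)=G$. The
corresponding threshold $h^{(d)}(k)$ may be infinite. In the plane, Harborth
\cite{Harborth} found $h^{(2)}(5)=10$, and Horton \cite{Horton} showed
$h^{(2)}(7)=\infty$. Gerken \cite{Gerken} and Nicol\'as \cite{Nicolas} proved
that $h^{(2)}(6)$ is finite, and a SAT computation by Heule and Scheucher
\cite{HS} gave $h^{(2)}(6)=30$.

\subsection{Higher dimensions}

Projection from a vertex gives $g^{(d)}(k)\le g^{(d-1)}(k-1)+1$
\cite{Karolyi}, and likewise for holes. For $d\ge3$, Pohoata and Zakharov
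\cite{PZ} proved $g^{(d)}(k)=2^{o(k)}$, and Shao \cite{Shao} recently obtained a
power saving in the exponent. K\'arolyi and Valtr \cite{KV} gave a lower bound
by repeatedly replacing points with pairs of points. For holes, Valtr
\cite{Valtr} showed that $h^{(d)}(2d+1)$ is finite.

\subsection{Precise values}

Work of Bisztriczky, Harborth, and Soltan \cite{BS,BH} gives
$h^{(d)}(k)=2k-d-1$ for $d+2\le k\le\frac{3d}{2}+1$, as well as $h^{(3)}(6)=9$;
see the survey \cite{MS}. For $k=d+4$ this covers all $d\ge6$. The dimensions
3, 4, and 5 were treated by Scheucher.

\begin{theorem}[Scheucher \cite{Scheucher}]\label{thm:sat}
We have $g^{(3)}(7)=13$, $h^{(3)}(7)\le14$,
$g^{(4)}(8)\le h^{(4)}(8)\le13$, and $g^{(5)}(9)\le h^{(5)}(9)\le13$.
\end{theorem}

His upper bounds come from four unsatisfiable SAT instances, with certificates
of 39 to 314~GB. His lower bound comes from a realization of a chirotope found
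by the solver. We know of no other proof of any of these bounds.

\section{Our results}

We prove two parts of Theorem~\ref{thm:sat} at full strength, using only
elementary convexity.

\begin{theorem}\label{thm:five}
We have $g^{(5)}(9)\le h^{(5)}(9)\le13$.
\end{theorem}

\begin{theorem}\label{thm:three}
We have $g^{(3)}(7)\ge13$. More precisely, there is no 7-gon in any sufficiently
small perturbation of the twelve points obtained from
\[
(20,-1,-5),\qquad(30,-1,-5),\qquad(-20,5,1),\qquad(-30,5,1)
\]
by shifting the coordinates cyclically.
\end{theorem}

In dimension~4 the method gives less than Theorem~\ref{thm:sat}.

\begin{proposition}\label{prop:four}
If a set of at least 13 points in general position in $\mathbb{R}^4$ has no
8-gon, then its convex hull is a simplex. Moreover, $g^{(4)}(8)\le16$.
\end{proposition}

These results fall short of a new proof of all of Theorem~\ref{thm:sat}.
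The bounds $g^{(3)}(7)\le13$, $h^{(3)}(7)\le14$, and $h^{(4)}(8)\le13$ are not
proved here, and $g^{(4)}(8)\le13$ is proved only for sets with at least six
vertices.

The idea behind Theorem~\ref{thm:five} is as follows. A counterexample must be
a simplex with seven interior points. Each of its six vertices orders these
seven points linearly, and the absence of 9-holes imposes conditions that six
orders cannot meet.

Several ingredients are borrowed. The halving argument that opens the proof of
Lemma~\ref{lem:structure} is the one behind the bound $2k-d-1$ \cite{BS,BH}.
The orders are a way of reading a Gale diagram. Covering space by three wedges,
as in Lemma~\ref{lem:orders}(i), is familiar from the proof of $g^{(2)}(5)=9$
\cite{Bonnice}. The resulting condition is min-wise independence for triples
\cite{BCFM}, and Lemma~\ref{lem:orders}(ii) is a relative of the known fact
that six permutations of five symbols cannot show every triple in all six
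orders (see \cite{JW}). Finally, Theorem~\ref{thm:three} uses pairs of points in
the spirit of \cite{KV}.

\section{Preliminaries}

Outside Section~\ref{sec:three}, all point sets are in general position. We
write $T+p$ and $T-p$ for adding and deleting a point.

\subsection{Gons and holes}

A subset $T\subseteq S$ is an \emph{island} if $S\cap\conv(T)=T$. An island
remains an island when we delete some of its vertices or intersect it with a
closed halfspace. A hole is an island consisting of vertices only, so a set
without $k$-holes has no larger holes either. A vertex of a set is a vertex of
every subset containing it. Since the points on a hyperplane are affinely
independent, we also have the following.

\begin{observation}\label{obs}
If $T$ lies in a closed halfspace, then all points of $T$ on the bounding
hyperplane are vertices of $T$. In particular, the non-vertices of $T$ lie in
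the interior of $\conv(T)$.
\end{observation}

\subsection{Linear orders}\label{sec:orders}

Let $B$ be a set of $d+2$ points in $\mathbb{R}^d$. Up to scaling, it has a
unique affine dependence $\sum_{x\in B}\lambda_xx=0$,
$\sum_{x\in B}\lambda_x=0$, and no $\lambda_x$ is zero. Put
\[
P=\{x\in B:\lambda_x>0\},\qquad N=\{x\in B:\lambda_x<0\}.
\]
For distinct $x,y\in B$, let $f_{xy}$ be the affine function with
\[
f_{xy}(x)=1/\lambda_x,\qquad f_{xy}(y)=-1/\lambda_y,\qquad
f_{xy}=0\ \text{ on }B-x-y.
\]
It exists because these values respect the dependence. Write a further point
$a$ as an affine combination $\sum_{x\in B}\mu_xx$. Then
$f_{xy}(a)=\mu_x/\lambda_x-\mu_y/\lambda_y$, which is nonzero by general
position. Hence
\[
x>_ay\quad:\Longleftrightarrow\quad f_{xy}(a)>0
\]
defines a linear order on $B$, the \emph{order of $a$}. Replacing $\lambda$ by
$-\lambda$ exchanges $P$ and $N$ and reverses all orders. Given a set $A$ of
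further points, we put
\[
[x,y]=\{a\in A: x>_ay\}.
\]
Thus the hyperplane through $B-x-y$ splits $A$ into $[x,y]$ and $[y,x]$.

\begin{lemma}\label{lem:orders}
Let $A$ consist of six vertices of $A\cup B$, and suppose that $A\cup B$ has no
$(d+4)$-hole.
\begin{enumerate}[(i)]
\item Among any three points of $P$, each is the lowest in exactly two of the
six orders.
\item Let $R\subseteq P$ satisfy $|[x,y]|=3$ for all distinct $x,y\in R$. Then
$|R|\le4$. If $|R|=4$, then at most two points occur as the second highest
point of $R$ in the six orders.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $x,y,z\in P$ be distinct. The wedge $\{f_{xy}\ge0,\ f_{zy}\ge0\}$ cuts
out an island consisting of $B-y$ and $[x,y]\cap[z,y]$. Each of the $d+1$ points
of $B-y$ lies on one of the two bounding hyperplanes, so this island is a hole.
Hence $y$ is the lowest of the three points in at most two orders. The same
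holds for $x$ and $z$, and there are six orders.

(ii) Fix $y\in R$. For distinct $x,z\in R-y$, part (i) gives
$|[x,y]\cup[z,y]|=4$. So the triples $[y,x]$ with $x\in R-y$ pairwise share
exactly two elements. Such triples either all contain a common pair or all lie
in a common 4-set. Indeed, given two of them, $\{p,q,r\}$ and $\{p,q,r'\}$,
every other one either contains $p,q$ or is one of $\{p,r,r'\}$, $\{q,r,r'\}$,
and these two kinds cannot both occur.

If $|R|=5$, then in either case no element of $A$ lies in exactly two of the
four triples. So no $y$ is ever the middle point of $R$, which is absurd. This
also excludes $|R|>5$. If $|R|=4$, then the number of elements lying in exactly
two of the three triples is 0 or~3. So a point that is second in one order is
second in three of the six.
\end{proof}

\section{Existence of 9-holes in dimension 5}

Every set of at least 13 points has an island of size 13. For
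Theorem~\ref{thm:five} it therefore suffices to derive a contradiction from a
set $S\subset\mathbb{R}^5$ of exactly 13 points without a 9-hole. Let $A$ be its
vertex set and let $B=S\setminus A$.

\subsection{The convex hull}

\begin{lemma}\label{lem:structure}
We can write $A=\{a_1,\dots,a_6\}$ and $B=\{b_1,\dots,b_6,c\}$ so that $b_i$ is
a vertex of $S-a_i$ for every~$i$.
\end{lemma}

\begin{proof}
For $a\in A$, the island $S-a$ has exactly six vertices. Otherwise some five of
its twelve points include all its non-vertices. The hyperplane through these
five has at least four of the other seven points on one side, and this gives a
9-hole.

It follows that $|A|\le7$. If $|A|=7$, then $B\subset\conv(A-a)$ for all
$a\in A$. But a hyperplane through a point $p\in B$ and four points of $A$ has
just one point $a\in A$ on one of its sides, and then $p\notin\conv(A-a)$ by
Observation~\ref{obs}.

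Thus $A=\{a_1,\dots,a_6\}$, and $S-a_i$ has the vertex set $A-a_i+b_i$ for some
$b_i\in B$. If $b_i=b_j=b$ with $i\ne j$, then $B-b$ lies in the interior of
both $\conv(A-a_i+b)$ and $\conv(A-a_j+b)$. This is impossible, as the
hyperplane through $A-a_i-a_j+b$ separates these simplices.
\end{proof}

Since $|B|=7=d+2$, Section~\ref{sec:orders} applies to $A$ and $B$. Let
$I=\{i:b_i\in P\}$ and $J=\{j:b_j\in N\}$.

\begin{lemma}\label{lem:balanced}
For $i\ne j$, the set $[b_i,b_j]$ has exactly three elements. It contains $a_i$
if $i\in I$, and it contains $a_j$ if $j\in J$.
\end{lemma}

\begin{proof}
Let $H$ be the hyperplane through $B-b_i-b_j$. The island $S-a_i-a_j$ has six
points off $H$, and all of them are vertices of it. As there is no 9-hole, three
lie on each side. If $H$ separated $a_i$ from $b_i$, then the closed side
containing $a_i$ would cut a 9-hole out of $S-a_j$. So $a_i$ lies on the side of
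$b_i$, and likewise $a_j$ lies on the side of $b_j$. In particular, $H$ bisects
$A$. Finally, $f_{b_ib_j}$ is positive at $b_i$ if $i\in I$, and at $b_j$ if
$j\in J$.
\end{proof}

\subsection{Pairs of vertices}

For each unordered pair of distinct indices $p,q$, the island $B+a_p+a_q$ has
nine points. So we can choose a non-vertex $\sigma(p,q)$ of it. By
Lemma~\ref{lem:structure},
\begin{equation}\label{eq:sigma}
\sigma(p,q)\in\{b_p,b_q,c\}.
\end{equation}
We call the pair \emph{free} if $\sigma(p,q)=c$. A \emph{cell} is a pair
$(x,y)\in P\times N$, and two cells are \emph{disjoint} if they differ in both
entries.

\begin{lemma}\label{lem:cells}
\leavevmode
\begin{enumerate}[(i)]
\item Every cell $(x,y)$ satisfies $|[x,y]|\ge3$. If $a_p,a_q\in[x,y]$ are
distinct, then $\sigma(p,q)\in\{x,y\}$.
\item The sets $[x,y]$ of two disjoint cells share at most one element. For
three pairwise disjoint cells, any two of the sets share an element, and no
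element lies in all three.
\end{enumerate}
\end{lemma}

\begin{proof}
The function $f_{xy}$ is positive at $x$ and $y$. So $\{f_{xy}\le0\}$ cuts out a
hole of size $5+|[y,x]|$, whence $|[y,x]|\le3$. If $a_p,a_q\in[x,y]$, then
$B+a_p+a_q$ lies in $\{f_{xy}\ge0\}$, so all points of $B-x-y$ are vertices of
it. This proves (i), and with it the first statement of (ii). For three pairwise
disjoint cells, inclusion--exclusion shows that the union of their sets has at
least $9-3+0$ elements. Since $|A|=6$, equality holds in every term.
\end{proof}

For $i\in I$ and $j\in J$, Lemma~\ref{lem:balanced} lets us write
\[
[b_i,b_j]=\{a_i,\,a_j,\,a_{\kappa(i,j)}\}.
\]
Comparing \eqref{eq:sigma} with Lemma~\ref{lem:cells}(i) gives
\begin{equation}\label{eq:arrows}
\sigma(i,\kappa(i,j))=b_i,\qquad
\sigma(j,\kappa(i,j))=b_j,\qquad
\sigma(i,j)\ne c.
\end{equation}
Since $\sigma$ takes just one value on each pair, it follows that
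\begin{equation}\label{eq:cycles}
\text{the maps $\kappa(\cdot,j)$ and $\kappa(i,\cdot)$ have no fixed points and
no 2-cycles.}
\end{equation}

\begin{lemma}\label{lem:free}
Let $|I|=|J|=3$. If $\{i,i'\}\subset I$ is free, then $\kappa(i,\cdot)$ is a
cyclic permutation of $J$, and no pair in $J$ is free. The same holds with the
roles of $I$ and $J$ exchanged.
\end{lemma}

\begin{proof}
Let $I=\{i,i',i''\}$ and let $(j,j',j'')$ be any ordering of $J$. By
Lemma~\ref{lem:cells}(ii), the sets $[b_i,b_j]$ and $[b_{i'},b_{j'}]$ share an
element outside $[b_{i''},b_{j''}]$. It is therefore not $a_{i''}$ or
$a_{j''}$. Nor is it $a_i$ or $a_{i'}$, by Lemma~\ref{lem:cells}(i) and
$\sigma(i,i')=c$. Hence
\[
\kappa(i,j)=j'\qquad\text{or}\qquad\kappa(i',j')=j.
\]
There are six ordered pairs $(j,j')$, and each of the six values of
$\kappa(i,\cdot)$ and $\kappa(i',\cdot)$ accounts for at most one of them. So
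all six values lie in $J$. By \eqref{eq:cycles}, $\kappa(i,\cdot)$ is a 3-cycle,
and by \eqref{eq:arrows} no pair in $J$ is free. The last statement follows on
replacing $\lambda$ by $-\lambda$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:five}}

Choosing the sign of $\lambda$ suitably, we are in one of two cases.

\paragraph{Case 1: $|I|\ge4$.}
By Lemma~\ref{lem:balanced}, Lemma~\ref{lem:orders}(ii) applies to
$R=\{b_i:i\in I\}$. So $|I|=4$, and we may assume $J=\{5,6\}$ and
$\sigma(5,6)\ne b_5$. By \eqref{eq:arrows}, the map $\varphi=\kappa(\cdot,5)$
never takes the value 6, so it maps $I$ to $I$. It has a cycle, and so by
\eqref{eq:cycles} it takes at least three values.

Let $m$ be one of these values. In the order of $a_m$, the highest point of $R$
is $b_m$, by Lemma~\ref{lem:balanced}. The other points of $R$ above $b_5$ are
exactly the $b_i$ with $\varphi(i)=m$, so one of these is second in~$R$.
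Thus three different points occur in second place, contrary to
Lemma~\ref{lem:orders}(ii).

\paragraph{Case 2: $|I|=|J|=3$ and $c\in P$.}
Let $I=\{1,2,3\}$ and $J=\{4,5,6\}$. By \eqref{eq:sigma} and
Lemma~\ref{lem:cells}(i), for every $j\in J$,
\begin{equation}\label{eq:free}
\text{the indices of any two elements of $[c,b_j]-a_j$ form a free pair.}
\end{equation}
By \eqref{eq:arrows}, every free pair lies in $I$ or in $J$.

The point $c$ is the lowest of $c,b_1,b_2$ in only two orders. So for some
$j\in J$ it is above $b_1$ or $b_2$ in the order of $a_j$. Both of these are
above $b_j$ in that order, and hence $a_j\in[c,b_j]$. Let $a_p,a_q$ be two
further elements of $[c,b_j]$, so that $\{p,q\}$ is free. If $p,q\in I$, then
Lemma~\ref{lem:free} gives $j'\in J-j$ with $\kappa(p,j')=j$. The sets of the
disjoint cells $(b_p,b_{j'})$ and $(c,b_j)$ then share $a_p$ and $a_j$, which
is impossible.

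So $J$ contains a free pair, and by Lemma~\ref{lem:free} the set $I$ contains
none. Now \eqref{eq:free} forces
\[
[c,b_j]=\{a_4,a_5,a_6\}\qquad\text{for every }j\in J.
\]
By \eqref{eq:free} again, all pairs in $J$ are free. Hence every
$\kappa(\cdot,j)$ is a cyclic permutation of~$I$.

For each of the six orders, count the pairs among $b_1,b_2,b_3$ with both points
above~$c$. By Lemma~\ref{lem:orders}(i), the total is $3\cdot2=6$.
\begin{itemize}
\item Consider the order of $a_j$ with $j\in J$, and take $j'\in J-j$. Then $c$
is above $b_{j'}$. Also $b_{j'}$ is above $b_1,b_2,b_3$, because
$\kappa(i,j')\ne j$ for $i\in I$. The count is~0.
\item Consider the order of $a_i$ with $i\in I$, and take $i'\in I-i$ with
$\kappa(i',4)=i$. Then $b_i$ and $b_{i'}$ are above $b_4$, which is above $c$.
The count is 1 or~3.
\end{itemize}
So 6 is a sum of three odd numbers. This contradiction proves
Theorem~\ref{thm:five}.\qed

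\section{Twelve points without 7-gons in dimension 3}\label{sec:three}

The points of Theorem~\ref{thm:three} are, for $s\in\{20,30\}$,
\begin{align*}
X_s&=(s,-1,-5),&Y_s&=(-5,s,-1),&Z_s&=(-1,-5,s),\\
\bar X_s&=(-s,5,1),&\bar Y_s&=(1,-s,5),&\bar Z_s&=(5,1,-s).
\end{align*}
They form six pairs, denoted by $X=\{X_{20},X_{30}\}$ and so on. The cyclic
shift of coordinates permutes $X,Y,Z$ and $\bar X,\bar Y,\bar Z$ cyclically.
The map $\iota(x,y,z)=(-y,-x,-z)$ exchanges $X\leftrightarrow\bar Y$,
$Y\leftrightarrow\bar X$, and $Z\leftrightarrow\bar Z$. Both maps preserve
subscripts, and together they act transitively on the pairs.

\begin{proof}[Proof of Theorem~\ref{thm:three}]
We show that every 7-element subset has one of its points in the interior of
its convex hull. This property survives a small perturbation into general
position. Suppose that a 7-element subset $G$ has no such point, and call a pair
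\emph{full} if it is contained in~$G$.

Assume first that $X$ is full. The projection $(x,y,z)\mapsto(y+1,z+5)$ sends
the line through $X$ to the origin, and
\begin{gather*}
\bar X_s\mapsto(6,6),\qquad Y_s\mapsto(s+1,4),\qquad\bar Y_s\mapsto(1-s,10),\\
Z_s\mapsto(-4,s+5),\qquad\bar Z_s\mapsto(2,5-s).
\end{gather*}
No three points of $G\setminus X$ project to a triangle with the origin in its
interior. Otherwise the line through $X$ would cross their triangle at a point
with first coordinate at most 5, and $X_{20}$ would be interior to the
tetrahedron which they span with $X_{30}$.

Write $\det(p,q)$ for the determinant of the projections of $p$ and $q$. For
all $u\in Y\cup\bar X$ and all subscripts, the numbers
\[
\det(u,\bar Y_s),\quad\det(u,Z_s),\quad\det(\bar Z_s,u),\quad
\det(\bar Y_s,\bar Z_t),\quad\det(Z_s,\bar Y_t)
\]
are positive. Moreover, $\det(Z_s,\bar Z_t)=4t-2s-30$ is negative for
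$(s,t)=(30,20)$ and positive otherwise. So $G$ contains none of the triples
\begin{enumerate}[(a)]
\item $\{u,\bar Y_s,\bar Z_t\}$;
\item $\{u,Z_s,\bar Z_t\}$ with $(s,t)\ne(30,20)$;
\item $\{\bar Y_s,\bar Z_{20},Z_{30}\}$.
\end{enumerate}
If $G$ misses $Y\cup\bar X$, it consists of all but one point of
$X\cup\bar Y\cup Z\cup\bar Z$. By (c), the missing point is $Z_{30}$ or
$\bar Z_{20}$. Then $\bar Y$ is full, and the same argument for $\iota(G)$ shows
that the missing point is $\bar Z_{30}$ or $Z_{20}$, a contradiction. So $G$
meets $Y\cup\bar X$. Now (a) and (b) give the first column of the following
table, and the other columns follow by symmetry.
\[
\begin{array}{l|cccccc}
\text{If this pair is full,}&X&Y&Z&\bar X&\bar Y&\bar Z\\ \hline
G\text{ has $\le2$ points in}&Z\cup\bar Z&X\cup\bar X&Y\cup\bar Y&
Y\cup\bar Y&Z\cup\bar Z&X\cup\bar X\\
\text{and misses one of}&\bar Y,\bar Z&\bar X,\bar Z&\bar X,\bar Y&Y,Z&X,Z&X,Y
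\end{array}
\]

One of $X\cup\bar X$, $Y\cup\bar Y$, $Z\cup\bar Z$ contains at least three
points of $G$. By symmetry we may assume that $X$ is full and that $G$ meets
$\bar X$. By the table, neither $Y$ nor $\bar Z$ is full, and $G$ misses
$\bar Y$ or $\bar Z$. We use $|G|=7$ in each of three cases.
\begin{itemize}
\item If $Z$ is full, then $G$ misses $\bar Y$ and $\bar Z$. So $\bar X$ is
full and $G$ meets both $Y$ and~$Z$.
\item If $\bar Y$ is full, then $G$ misses $Z$ and $\bar Z$. So $\bar X$ is
full and $G$ has three points in $Y\cup\bar Y$.
\item If neither is full, then again $\bar X$ is full and $G$ meets both $Y$
and~$Z$.
\end{itemize}
Each case contradicts the column of $\bar X$.
\end{proof}

\section{Existence of 8-gons in dimension 4}

\begin{proof}[Proof of Proposition~\ref{prop:four}]
Let $S\subset\mathbb{R}^4$ have at least 13 points and no 8-gon. By
Observation~\ref{obs}, a hyperplane through four points of a set $T\subseteq S$
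has at most three vertices of $T$ on each open side. In particular, $T$ has at
most six vertices if $|T|\ge11$.

Suppose that the vertex set $A$ of $S$ has six points. After discarding
non-vertices, we may assume that $B=S\setminus A$ has seven points. Every
hyperplane spanned by points of $B$ bisects $A$. Hence $B$ is a 7-gon: otherwise
some six of its points have a dependence with five positive coefficients,
contrary to Lemma~\ref{lem:orders}(ii). For distinct $x,y\in B$, there is thus a
facet of $\conv(B)$ that contains $x$ but not $y$.

For each $a\in A$, choose a non-vertex $\beta(a)\in B$ of the 8-point set
$B+a$. By Observation~\ref{obs}, $a$ lies beyond every facet of $\conv(B)$ that
contains $\beta(a)$. So if we give $x\in B$ the weight $|\beta^{-1}(x)|$, every
facet has weight at most~3.

Fix $p\in B$. Its representations as a convex combination of $A$ form a segment.
By general position, exactly one coefficient vanishes at each endpoint and none
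in between. So $p\notin\conv(A-a)$ for four points $a\in A$. For each of these,
$S-a$ has a vertex $b\in B$, and its vertex set is then $A-a+b$. A hyperplane
spanned by points of $B-b$ bisects both $A$ and $A-a+b$, so it does not separate
$a$ from $b$. Therefore $\beta(a)=b$, since otherwise a facet containing
$\beta(a)$ but not $b$ would separate them. Also $\beta(a')\ne b$ for $a'\ne a$,
because $b$ is a vertex of $S-a$.

Thus at least four points have weight 1, and the weights are $1,1,1,1,1,1,0$ or
$2,1,1,1,1,0,0$. A facet that contains a point of largest weight and avoids a
point of weight 0 has weight at least 4. This contradiction shows that $S$ has
five vertices.

Now let $|S|=16$, with vertices $a_1,\dots,a_5$. All subsets of size at least 13
have five vertices. So $S-a_i$ has one new vertex $b_i$, and the $b_i$ are
distinct, as in Lemma~\ref{lem:structure}. For $\{i,j,k,l\}=\{1,2,3,4\}$, the
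vertices of $S-a_j-a_k-a_l$ are $a_i,b_j,b_k,b_l,a_5$, and $b_i$ is interior to
their simplex. Hence the hyperplane through $b_1,\dots,b_4$ separates $a_i$ from
$a_5$. It therefore has $a_1,\dots,a_4$ on one side, a contradiction.
\end{proof}

\section{Discussion}

The proof in dimension~5 works because a counterexample has exactly six
vertices. A suitable halfspace has room for three of them and a suitable wedge
for two, so the counts become equalities. For 13 points in $\mathbb{R}^3$ or
$\mathbb{R}^4$ the convex hull may have fewer vertices, and the same counts then
leave slack. We have not found a way around this, and it remains open to prove
the upper bounds of Theorem~\ref{thm:sat} in these two dimensions by hand. For
$g^{(4)}(8)\le13$, Proposition~\ref{prop:four} leaves only the case of a simplex
with eight interior points.

Scheucher \cite{Scheucher} conjectures that his bounds are sharp. It would be
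interesting to know whether six pairs of points, as in
Section~\ref{sec:three}, can also be placed so as to show $g^{(4)}(8)\ge13$ or
$g^{(5)}(9)\ge13$.

\end{document}
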